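\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frc}{\mathfrak{c}}
\newcommand{\frj}{\mathfrak{j}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\Rhat}{\widehat{R}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}

\title[Valuation Ideals and Taylor Expansion]{Uniform Approximation of
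Abhyankar Valuation Ideals by Taylor Expansion along an Arc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

In this paper we give an elementary proof of the theorem of Ein,
Lazarsfeld and Smith on the uniform approximation of Abhyankar valuation
ideals. The proof needs no resolution of singularities, local
uniformization or vanishing theorem, and no theory of multiplier ideals
or test ideals.

Throughout, $k$ is a field of characteristic zero and $(R,\frm)$ is a
regular local ring of dimension $n$, essentially of finite type over $k$,
with fraction field $K$. We consider a rank one valuation
$\nu : K^* \to \RR$ \emph{centered on} $R$, that is, non-negative on $R$
and positive on $\frm$. It is called \emph{Abhyankar} if
\[
\text{trans.deg } \nu \, + \, \text{rat.rank } \nu \ = \ \dim K/k .
\]
The three terms are the transcendence degree over $k$ of the residue field
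of $\nu$, the dimension of the $\QQ$-span of its values, and the
transcendence degree of $K$ over $k$. Put $\Phi = \nu(R \setminus 0)$, and
for every real number $m$ put
\[
\fra_m \ = \ \{ f \in R \mid \nu(f) \ge m \},
\]
so that $\fra_m = R$ for $m \le 0$. The result to be proved is the main
theorem of \cite{ELS}.

\begin{theoremA}[Ein--Lazarsfeld--Smith]
If $\nu$ is Abhyankar, then there is an $e \in \Phi$ for which the
inclusions
\[
\fra_m^{\ell} \ \subseteq \ \fra_{m\ell} \ \subseteq \ \fra_{m-e}^{\ell}
\]
hold for every $m \in \Phi$ and every $\ell \in \NN$.
\end{theoremA}

The first inclusion is clear. In \cite{ELS} the second is deduced from the
subadditivity theorem for multiplier ideals \cite{DEL}, which rests on
resolution of singularities and Kawamata--Viehweg vanishing. The multiplier
ideals are then estimated by making $\nu$ monomial on a birational model
and applying Howald's formula. The shortest earlier proof we know is
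Blum's \cite[\S 3]{Blum}. It keeps subadditivity, and takes the estimate
from the theory of log discrepancies of valuations (see \cite{JM}), which
is also built on resolution. Datta has proved analogues in prime
characteristic \cite{Datta} and in mixed characteristic
\cite[Appendix]{Mixed}, following the plan of \cite{ELS} with test ideals
in place of multiplier ideals.

Our proof stays in one system of coordinates $x_1,\dots,x_n$ on $R$. The
Newton--Puiseux theorem expresses $\nu$ as the order of vanishing along an
arc $x = \phi(t)$ with real exponents. The Abhyankar condition implies that
the partial derivatives lower this order by at most a constant $c$. So by
Taylor's formula, a polynomial $f$ that vanishes to order $m\ell$ along
$\phi$ also does so along $\phi + t^cU$, where $U$ is a vector of
indeterminates. This last property is a finite list of polynomial equations
in the coefficients of $f$ and $\phi$, and therefore survives
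specialization to a finite field. There the identity
$(x_i-\phi_i)^q = x_i^q - \phi_i^q$, for $q$ a power of the characteristic,
exhibits $f$ explicitly as a combination of $\ell$-fold products of
polynomials vanishing to order $m-e$. Any $e > nc$ will do.

We prove the statement about polynomials in \S 1, and construct the arc and
deduce Theorem A in \S 2. The background assumed is textbook algebra,
chiefly Cohen's structure theorem, the basic properties of complete valued
fields, and the finiteness of a field that is finitely generated as a ring.
In \S 3, which is not needed for Theorem A, we recover two more results of
\cite{ELS}: the version for several valuations, and the bound on asymptotic
multiplier ideals that is the main technical theorem there. We do not try
to recover Blum's refinement, in which $e$ is the log discrepancy of $\nu$
rounded up.

Several of the ingredients come from elsewhere. Proving that $f$ lies in an
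$\ell$-th power by studying $f^{\lfloor q/\ell\rfloor}$ is the method of
Hochster and Huneke \cite{HH} for symbolic powers. Formula (\ref{explicit})
below is the computation behind subadditivity of test ideals \cite{HY}, in
the form given by Blickle, Musta\c{t}\u{a} and Smith \cite{BMS}. The work
closest in technique is the proof of Demailly's conjecture by H\`a and
Sivakumar \cite{HS}. They bound the multiplicities, at finitely many
points, of a Frobenius component of a polynomial by means of Hasse
derivatives, and reach characteristic zero by specializing a matrix. The
description of divisorial valuations by families of arcs is due to Ein,
Lazarsfeld and Musta\c{t}\u{a} \cite{ELM}, and the boundedness of
derivations at an Abhyankar valuation is familiar from the theory of
K\"ahler seminorms; compare \cite[\S 5]{Temkin}. The contribution of this
paper is to encode the Abhyankar hypothesis as the finite condition
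(\ref{tube}) on an arc. This is what allows the Frobenius argument to run
without any birational model.

\section{Polynomials Vanishing near an Arc}

In this section we show that a polynomial vanishing to high order on all
small perturbations of an arc lies in a power of an ideal attached to that
arc.

\subsection{Arcs with real exponents}

For a field $L$, let $\Lambda_L$ be the field of formal series
$\sum_{\gamma \in \RR} a_\gamma t^\gamma$, with $a_\gamma \in L$, that have
only finitely many non-zero terms below any given exponent. It is complete
for the valuation $\ord$ given by the least exponent, with
$\ord 0 = \infty$. The order of a polynomial over $\Lambda_L$ means the
least order of its coefficients. We write $X = (X_1,\dots,X_n)$ and
$U = (U_1,\dots,U_n)$ for vectors of indeterminates.

\begin{definition}
An \emph{arc} over $L$ is a vector $\phi \in \Lambda_L^n$ whose entries
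have positive order. For a set $Z$ of arcs over $L$, a subfield
$\kappa \subseteq L$ and a real number $s$, define the ideal
\[
\frb_s(Z,\kappa) \ = \ \{ g \in \kappa[X] \mid \ord g(\phi) \ge s
\text{ for all } \phi \in Z \}.
\]
\end{definition}

\subsection{The containment theorem}

\begin{theorem}\label{arcs}
Let $\kappa \subseteq L$ be fields of characteristic zero, and let $Z$ be a
finite set of arcs over $L$. Fix real numbers $c, m > 0$ and $e > nc$, and
an integer $\ell \ge 1$. If $f \in \kappa[X]$ satisfies
\begin{equation}\label{tube}
\ord f(\phi + t^c U) \ \ge \ m\ell \qquad \text{for all } \phi \in Z,
\end{equation}
then $f \in \frb_{m-e}(Z,\kappa)^\ell$.
\end{theorem}

\begin{proof}
The assertion makes sense in any characteristic, and we begin by proving it
over finite fields. Write $\frb = \frb_{m-e}(Z,\kappa)$. We may assume
$m > e$, since otherwise $\frb$ is the unit ideal. Fix an integer $N \ge 1$
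with $N \ord \phi_i \ge m$ for every entry $\phi_i$ of every arc in $Z$.
Then $(X)^N \subseteq \frb$.

\medskip\noindent
\emph{Step 1: $\kappa = L$ is a finite field.}
Choose a power $q$ of the characteristic with $q(e-nc) \ge m\ell$. Put
$a = \lfloor q/\ell \rfloor$ and $Q = \{0,\dots,q-1\}^n$. Since $L$ is
perfect, every $h \in L[X]$ is uniquely of the form
$\sum_{\alpha \in Q} h_\alpha^q X^\alpha$ with $h_\alpha \in L[X]$. The map
$T(h) = h_0$ is additive, with $T(1) = 1$ and $T(g^qh) = g\,T(h)$. Write
\[
f^a \ = \ \sum_{\alpha \in Q} g_\alpha^q \, X^\alpha .
\]
Applying $T$ to $f^q = (f^a)^\ell f^{q-a\ell}$ gives
\begin{equation}\label{explicit}
f \ = \sum_{\alpha_1,\dots,\alpha_\ell \in Q}
g_{\alpha_1} \cdots g_{\alpha_\ell} \;
T\big( X^{\alpha_1+\dots+\alpha_\ell} f^{q-a\ell} \big).
\end{equation}
So it suffices to show that every $g_\alpha$ lies in $\frb$.

Fix $\phi \in Z$ and expand $f^a = \sum_\beta b_\beta (X-\phi)^\beta$ in
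$\Lambda_L[X]$. The coefficient of $U^\beta$ in $f(\phi+t^cU)^a$ is
$b_\beta t^{c|\beta|}$, and by (\ref{tube}) it has order at least $am\ell$.
Hence for $\beta \in Q$,
\[
\ord b_\beta \ \ge \ am\ell - ncq \ \ge \ (q-\ell)m - ncq \ \ge \ q(m-e).
\]
Now take the remainders of our two expansions of $f^a$ on division by the
$n$ polynomials $X_i^q - \phi_i^q = (X_i-\phi_i)^q$. As $g_\alpha^q$ is a
polynomial in the $X_i^q$, the result is
\[
\sum_{\alpha \in Q} g_\alpha(\phi)^q \, X^\alpha
\ = \ \sum_{\beta \in Q} b_\beta \, (X-\phi)^\beta .
\]
The right side has order at least $q(m-e)$. Comparing coefficients of
$X^\alpha$ gives $\ord g_\alpha(\phi) \ge m-e$, so $g_\alpha \in \frb$.

\medskip\noindent
\emph{Step 2: $\kappa = L$ is any field.}
We show that a counterexample would specialize to a counterexample over a
finite field. Deleting from the arcs all terms of exponent at least $m\ell$
affects neither (\ref{tube}) nor $\frb$, so we may assume that each arc has
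finitely many terms.

Since $(X)^N \subseteq \frb$, the ideal $\frb$ is generated by its elements
of degree at most $N$. These form the kernel of a finite matrix $M$, whose
entries are the coefficients of $t^\gamma$ in $\phi^\alpha$ for
$\phi \in Z$, $\gamma < m-e$ and $|\alpha| \le N$. Choose a matrix $M'$
over $L$ with
\begin{equation}\label{inverse}
MM'M \ = \ M .
\end{equation}
This identity implies that the columns of $1 - M'M$ span $\ker M$. Viewed
as polynomials $h_1,\dots,h_r$, they therefore generate $\frb$.

Suppose that $f \notin \frb^\ell$. Choose an $L$-linear map
$\lambda : L[X] \to L$ with $\lambda(\frb^\ell) = 0$ and $\lambda(f) = 1$.
It vanishes on all monomials of degree at least $N\ell$. Let
$A \subseteq L$ be the subring generated by the coefficients of $f$ and of
the arcs, the entries of $M'$, and the values of $\lambda$ on monomials.
Then $A$ is a finitely generated ring, so its quotient $\bar A$ by a
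maximal ideal is a finite field. Denote reduction to $\bar A$ by a bar.

Condition (\ref{tube}) says that certain elements of $A$ vanish, so it
holds for $\bar f$ and $\bar Z$. The ideal
$\frb' = \frb_{m-e}(\bar Z, \bar A)$ contains $(X)^N$, because reduction
does not lower the orders of the $\phi_i$. It is thus generated by
$\ker \bar M$, and hence, by the reduction of (\ref{inverse}), by
$\bar h_1,\dots,\bar h_r$. Since $\lambda$ kills every product
$X^\alpha h_{j_1}\cdots h_{j_\ell}$, the map $\bar\lambda$ kills
$(\frb')^\ell$. But $\bar\lambda(\bar f) = 1$, contradicting Step 1.

\medskip\noindent
\emph{Step 3: $\kappa \subseteq L$ are fields of characteristic zero.}
We may take $L$ algebraically closed, so that $\kappa$ is the fixed field
of $G = \Aut(L/\kappa)$. Let $G$ act on series and polynomials through
their coefficients, and put $\frc = \frb_{m-e}(GZ, L)$. The arcs in $GZ$
impose linear conditions on the finite-dimensional space $L[X]/(X)^N$, so
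finitely many of them suffice to define $\frc$. They all satisfy
(\ref{tube}), since $G$ fixes $f$. Step 2 gives $f \in \frc^\ell$.

The subspace $\frc/(X)^N$ is $G$-stable. Its reduced echelon basis with
respect to the monomials is unique, hence fixed by $G$, and so has
coefficients in $\kappa$. Thus $\frc \subseteq \frb L[X]$, and
$f \in \frb^\ell L[X] \cap \kappa[X] = \frb^\ell$.
\end{proof}

\section{Abhyankar Valuations as Arcs}

Call a derivation $D$ of $\Lambda_L$ \emph{bounded} if there is a real
number $c$ with $\ord Dh \ge \ord h - c$ for all $h \in \Lambda_L$. The
Abhyankar hypothesis enters only through the following statement, which is
proved at the end of the section.

\begin{proposition}\label{embed}
Let $\nu$ be a rank one Abhyankar valuation on a function field $K/k$ of
characteristic zero. There are an algebraically closed field
$L \supseteq k$ and a $k$-embedding $K \subseteq \Lambda_L$ such that $\nu$
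is the restriction of $\ord$, and every $k$-derivation of $K$ extends to a
bounded derivation of $\Lambda_L$.
\end{proposition}

\begin{proof}[Proof of Theorem A]
We first choose coordinates. Lift a transcendence basis of $R/\frm$ over
$k$ to $w_1,\dots,w_d \in R$. Non-zero polynomials in the $w_i$ are units,
so $k(w) \subseteq R$. Replacing $k$ by $k(w)$ lowers both
$\text{trans.deg } \nu$ and $\dim K/k$ by $d$, so $\nu$ remains Abhyankar.
We may thus assume that $R/\frm$ is finite over $k$, and then
$\dim K/k = n$. Let $x_1,\dots,x_n$ be a regular system of parameters of
$R$. By Cohen's theorem $\Rhat = \kappa[[x_1,\dots,x_n]]$, with $\kappa$ a
finite extension of $k$. In particular the $x_i$ form a transcendence basis
of $K/k$. We identify $\kappa[X]$ with the subring $\kappa[x]$ of $\Rhat$.

Embed $K$ in $\Lambda_L$ by Proposition \ref{embed}, and let $\phi$ be the
image of $(x_1,\dots,x_n)$. This is an arc, as $\nu(x_i) > 0$. For the same
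reason $R \to \Lambda_L$ is continuous, and extends to a ring homomorphism
$\iota : \Rhat \to \Lambda_L$. Since $\kappa$ is algebraic over $k$ and $L$
is algebraically closed, $\iota$ identifies $\kappa$ with a subfield of
$L$. Then $\iota(g) = g(\phi)$ for $g \in \kappa[X]$. Put
$\frb_s = \frb_s(\{\phi\},\kappa)$. Both $\fra_s$ and $\frb_s$ are
contractions of the ideal $\{ g \in \Rhat \mid \ord \iota(g) \ge s\}$,
which contains some $\frm^N\Rhat$. As
$R/\frm^N = \Rhat/\frm^N\Rhat = \kappa[X]/(X)^N$, we get
\begin{equation}\label{same}
\fra_s \Rhat \ = \ \frb_s \Rhat \qquad \text{for all } s \in \RR .
\end{equation}

Extend the derivations $\partial/\partial x_i$ of $K$ to bounded
derivations $\partial_i$ of $\Lambda_L$, and choose $c > 0$ with
\begin{equation}\label{bounded}
\ord \partial_i h \ \ge \ \ord h - c
\qquad \text{for all } h \in \Lambda_L \text{ and all } i .
\end{equation}
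The $\partial_i$ kill $\kappa$, which is separable algebraic over $k$. So
$\partial_i(f(\phi)) = (\partial f/\partial X_i)(\phi)$ for
$f \in \kappa[X]$, and Taylor's formula reads
\[
f(\phi + t^cU) \ = \ \sum_\beta \frac{1}{\beta!} \,
\partial^\beta\big(f(\phi)\big) \, t^{c|\beta|} \, U^\beta .
\]
By (\ref{bounded}), it follows that
\begin{equation}\label{taylor}
\ord f(\phi + t^cU) \ \ge \ \ord f(\phi)
\qquad \text{for all } f \in \kappa[X].
\end{equation}

The semigroup $\Phi$ is unbounded, so we can pick $e \in \Phi$ with
$e > nc$. Let $m > 0$ and $\ell \ge 1$, the other cases being trivial. By
(\ref{taylor}) every $f \in \frb_{m\ell}$ satisfies (\ref{tube}), so
Theorem \ref{arcs} gives $\frb_{m\ell} \subseteq \frb_{m-e}^\ell$. By
(\ref{same}) we conclude that
\[
\fra_{m\ell} \ \subseteq \ \fra_{m-e}^\ell \Rhat \cap R
\ = \ \fra_{m-e}^\ell . \qedhere
\]
\end{proof}

\begin{remark}
Theorem A fails for the non-Abhyankar valuation given by the order along
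the plane arc $(t, \exp(t)-1)$; see \cite[Remark 2.6]{ELS}. The step that
breaks down is (\ref{bounded}). The polynomial
$y - \sum_{j=1}^{m-1} x^j/j!$ has value $m$, while its derivative with
respect to $y$ has value $0$.
\end{remark}

It remains to prove Proposition \ref{embed}. We use two facts about a field
that is complete for a real valuation \cite[II.4.6 and II.4.8]{Neukirch}.
The first is Hensel's lemma: for a monic polynomial over the valuation
ring, a factorization of its reduction into coprime monic factors lifts.
The second is that the valuation extends uniquely to each finite extension.

The next lemma is the well-known Newton--Puiseux theorem for real exponents
(see \cite{Markwig} for complex coefficients). For completeness we include
a proof, which is Abhyankar's argument for ordinary Puiseux series
\cite{Abh}.

\begin{lemma}\label{puiseux}
If $L$ is algebraically closed of characteristic zero, then so is
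$\Lambda_L$.
\end{lemma}

\begin{proof}
We show that $P = Y^d + a_1Y^{d-1} + \dots + a_d \in \Lambda_L[Y]$ is
reducible when $d \ge 2$. After translating $Y$ we may assume that
$a_1 = 0$, and that some $a_i \ne 0$. Replacing $P$ by
$t^{-d\gamma}P(t^\gamma Y)$, with $\gamma = \min_i (\ord a_i)/i$, we arrange
that $\min_i \ord a_i = 0$. The reduction of $P$ in $L[Y]$ is not $Y^d$ and
has no $Y^{d-1}$ term, so it is not of the form $(Y-b)^d$. It therefore
splits into two coprime non-constant factors, and Hensel's lemma applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embed}]
Let $r$ be the rational rank of $\nu$, and let $d = \dim K/k$. Choose
$y_1,\dots,y_r \in K$ with $\QQ$-linearly independent values. As $\nu$ is
Abhyankar, we can also choose $y_{r+1},\dots,y_d$ of value zero whose
residues are algebraically independent over $k$. For any non-zero
polynomial with coefficients $a_\alpha \in k$,
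\begin{equation}\label{gauss}
\nu\Big( \sum a_\alpha y^\alpha \Big)
\ = \ \min \{ \nu(y^\alpha) \mid a_\alpha \ne 0 \}.
\end{equation}
Indeed, the terms of least value all involve the same monomial in
$y_1,\dots,y_r$, and their sum divided by that monomial has non-zero
residue. In particular the $y_i$ are algebraically independent, so $K$ is
finite over $K_0 = k(y_1,\dots,y_d)$.

Let $L$ be an algebraic closure of the rational function field
$k(z_1,\dots,z_d)$. By (\ref{gauss}), the substitution
\[
y_i \ \longmapsto \ z_i \, t^{\nu(y_i)}
\]
defines a value-preserving embedding of $K_0$ in $\Lambda_L$. It extends by
continuity to the completion $\widehat{K}_0$, and then by Lemma
\ref{puiseux} to the finite extension
$K\widehat{K}_0 \subseteq \widehat{K}$. It still preserves values, because
the valuation of $\widehat{K}_0$ extends uniquely. This embeds $K$ in
$\Lambda_L$ with $\nu = \ord|_K$.

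Extend $\partial/\partial z_i$ to $L$, and let it act on $\Lambda_L$
coefficient by coefficient. This derivation does not lower orders. Given a
$k$-derivation $D$ of $K$, the derivation
\[
\sum_{i=1}^d D(y_i) \, t^{-\nu(y_i)} \, \frac{\partial}{\partial z_i}
\]
of $\Lambda_L$ is therefore bounded. It agrees with $D$ on $k$ and on each
$y_i$, hence on $K_0$, and hence on the separable algebraic extension $K$.
\end{proof}

\section{Generalizations and Further Consequences}

We keep the notation of the proof of Theorem A. Since Theorem \ref{arcs}
allows several arcs, it handles several valuations at once.

\begin{corollary}\label{several}
Let $\nu_1,\dots,\nu_r$ be rank one Abhyankar valuations centered on $R$,
and put
$\fra_m = \{ f \in R \mid \nu_j(f) \ge m \text{ for all } j \}$. There is a
natural number $e$ such that $\fra_{m\ell} \subseteq \fra_{m-e}^\ell$ for
all real $m > 0$ and all $\ell \in \NN$.
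\end{corollary}

\begin{proof}
The choices of $k$, $\kappa$ and the $x_i$ did not involve the valuation.
Each $\nu_j$ gives an arc over an extension $L_j$ of $\kappa$, satisfying
(\ref{taylor}) for all large $c$. Embed the $L_j$ over $\kappa$ in one
field, let $Z$ be the set of these $r$ arcs, and take a common $c$. Then
(\ref{same}) holds as before with $\frb_s = \frb_s(Z,\kappa)$, and Theorem
\ref{arcs} applies with any integer $e > nc$.
\end{proof}

\begin{example}
Let $\pi : V \to \Spec R$ be proper and birational with $V$ normal, and let
$E = \sum d_jE_j$, with $d_j > 0$, be a divisor lying over the closed
point. The valuations $\nu_j = \ord_{E_j}/d_j$ are Abhyankar, and Corollary
\ref{several} gives
\[
\pi_*\OO_V(-m\ell E) \ \subseteq \ \big( \pi_*\OO_V(-(m-e)E) \big)^\ell
\]
for all integers $m \ge e$ and $\ell \ge 1$. This is
\cite[Corollary B]{ELS}, stated in the local ring of the point to which the
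divisor is contracted.
\end{example}

Finally, inequality (\ref{bounded}) gives a short proof of the bound on
multiplier ideals from which Theorem A was originally deduced. Resolution
appears here only because it is part of the definition. For a non-zero
ideal $\fra \subseteq R$ and a rational number $\rho > 0$, take a log
resolution $\mu : V \to \Spec R$ with $\fra\OO_V = \OO_V(-F)$; then
\[
\JJ(\rho \cdot \fra) \ = \
\mu_*\OO_V\big( K_{V/R} - \lfloor \rho F \rfloor \big).
\]
The asymptotic multiplier ideal $\frj_m$ of the valuation ideals of $\nu$
is $\JJ(\frac1p \cdot \fra_{pm})$ for sufficiently divisible $p$.

\begin{proposition}[{\cite[Theorem 2.3]{ELS}}]
Let $\nu$ be as in Theorem A. If $\delta \in R$ is any non-zero element
with $\nu(\delta) \ge nc$, then $\delta \cdot \frj_m \subseteq \fra_m$ for
all $m \in \Phi$.
\end{proposition}

\begin{proof}
It suffices to show that $\nu(g) \ge \rho\,\nu(\fra) - nc$ for every
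$g \in \JJ(\rho\cdot\fra)$, where $\nu(\fra)$ is the least value on $\fra$.
Let $S$ be the local ring of $V$ at the center of $\nu$. Choose a regular
system of parameters $u_1,\dots,u_r$ of $S$ in which $F$ is defined by a
monomial $\prod u_j^{a_j}$. Add units $u_{r+1},\dots,u_n$ lifting a
transcendence basis of the residue field of $S$ over $k$. The $du_j$ form a
basis of $\Omega_{S/k}$, so $K_{V/R}$ is defined in $S$ by
$\Delta = \det(\partial x_i/\partial u_j)$. By definition $g\Delta$ is
divisible in $S$ by $\prod u_j^{\lfloor \rho a_j \rfloor}$, whence
\[
\nu(g) + \nu(\Delta \, u_1 \cdots u_n) \ \ge \ \rho \, \nu(\fra).
\]
On the other hand, the chain rule gives
$(\Delta\, u_1\cdots u_n)^{-1} = \det( \partial_i u_j / u_j )$. By
(\ref{bounded}) each entry of this matrix has value at least $-c$.
Therefore $\nu(\Delta\, u_1\cdots u_n) \le nc$.
\end{proof}

\begin{thebibliography}{99}

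\bibitem{Abh}
S. S. Abhyankar, \emph{Algebraic Geometry for Scientists and Engineers},
Math. Surveys Monogr. 35, Amer. Math. Soc., 1990.

\bibitem{Mixed}
B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron and
J. Witaszek, \emph{Test ideals in mixed characteristic: a unified theory up
to perturbation}, with an appendix by R. Datta, arXiv:2401.00615.

\bibitem{BMS}
M. Blickle, M. Musta\c{t}\u{a} and K. E. Smith, \emph{Discreteness and
rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008),
43--61.

\bibitem{Blum}
H. Blum, \emph{Existence of valuations with smallest normalized volume},
Compos. Math. \textbf{154} (2018), 820--849.

\bibitem{Datta}
R. Datta, \emph{Uniform approximation of Abhyankar valuation ideals in
function fields of prime characteristic}, Trans. Amer. Math. Soc.
\textbf{373} (2020), 319--341.

\bibitem{DEL}
J.-P. Demailly, L. Ein and R. Lazarsfeld, \emph{A subadditivity property of
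multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem{ELM}
L. Ein, R. Lazarsfeld and M. Musta\c{t}\u{a}, \emph{Contact loci in arc
spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem{ELS}
L. Ein, R. Lazarsfeld and K. E. Smith, \emph{Uniform approximation of
Abhyankar valuation ideals in smooth function fields}, Amer. J. Math.
\textbf{125} (2003), 409--440.

\bibitem{HS}
T. H. H\`a and A. Sivakumar, \emph{Polynomial interpolation and the
Waldschmidt constant of points in projective space}, arXiv:2608.16040.

\bibitem{HY}
N. Hara and K. Yoshida, \emph{A generalization of tight closure and
multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003),
3143--3174.

\bibitem{HH}
M. Hochster and C. Huneke, \emph{Comparison of symbolic and ordinary powers
of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

\bibitem{JM}
M. Jonsson and M. Musta\c{t}\u{a}, \emph{Valuations and asymptotic
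invariants for sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012),
2145--2209.

\bibitem{Markwig}
T. Markwig, \emph{A field of generalised Puiseux series for tropical
geometry}, arXiv:0709.3784.

\bibitem{Neukirch}
J. Neukirch, \emph{Algebraic Number Theory}, Grundlehren Math. Wiss. 322,
Springer, 1999.

\bibitem{Temkin}
M. Temkin, \emph{Metrization of differential pluriforms on Berkovich
analytic spaces}, arXiv:1410.3079.

\end{thebibliography}

\end{document}
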